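\documentclass[11pt]{amsart}

\usepackage[margin=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\la}{\mathord{\leftarrow}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\row}{\operatorname{Row}}
\newcommand{\sTam}{\operatorname{sTam}}
\newcommand{\esTam}{\operatorname{esTam}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{\textcolor{darkred}{\emph{#1}}}

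\title{The extra slow Tamari lattice from a product of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Jang and Rognerud proved that faithfully balanced tableaux form a self-dual lattice which is semidistributive, extremal, trim, polygonal and congruence uniform. We give a short, self-contained proof. We write each tableau as a partial filling of a staircase by elements of a chain, in such a way that two tableaux are compared entry by entry on the cells that both of them fill. Meets and joins are then entrywise minima and maxima, followed by erasing the cells to which an arrow points. The other properties, together with the spine and the congruence lattice, are derived from this formula. The same proof covers the slow Tamari lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \defn{Tamari lattice} orders binary trees by rotation. Huang and Tamari \cite{HT} gave a simple proof that it is a lattice, by encoding trees as vectors that are compared entry by entry. In this article we give a proof in the same spirit for a recent extension of the Tamari lattice, which comes from representation theory.

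Binary trees index the tilting modules of an equioriented quiver of type $A$. Crawley-Boevey, Ma, Rognerud and Sauter \cite{CMRS} classified the larger family of faithfully balanced modules, which are indexed by the following objects. Consider the Ferrers diagram of shape $(n,n,n-1,\dots,2)$. Its top-left cell is the \defn{root}, and the last cell of each row other than the top row is a \defn{border cell}. Throughout the article, \emph{above} and \emph{below} refer to other cells of the same column, and \emph{left} and \emph{right} to other cells of the same row. An \defn{fb-tableau} of size $n$ is a placement of dots in this diagram such that
\begin{enumerate}
\item the root and all border cells are dotted;
\item each dot other than the root has a dot above it or to its left.
\end{enumerate}
Let $\col(T)$ consist of the dotted cells of $T$ and the cells below them, and let $\row(T)$ consist of the dotted cells and the cells to their right. A cell is \defn{free} if it has both a dot above it and a dot to its left. Corteel, Jang and Rognerud \cite{CJR} write $S\lhd T$ when
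\begin{enumerate}
\item[(O1)] $\col(S)\subseteq\col(T)$;
\item[(O2)] $\row(S)\supseteq\row(T)$;
\item[(O3)] every cell that is free in both tableaux and dotted in $S$ is dotted in $T$.
\end{enumerate}
They call the result the \defn{extra slow Tamari lattice} $\esTam_n$. We give a new proof of their main results.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{CJR}}]\label{thm:main}
The relation $\lhd$ makes the fb-tableaux of size $n$ into a self-dual lattice (Corollary~\ref{cor:lattice}). This lattice is
\begin{enumerate}
\item semidistributive (Theorem~\ref{thm:sd});
\item extremal and trim (Theorem~\ref{thm:trim});
\item polygonal, its polygons being quadrilaterals and heptagons (Theorem~\ref{thm:polygon});
\item congruence uniform (Corollary~\ref{cor:uniform}).
\end{enumerate}
\end{theorem}

We also recover their descriptions of the join-irreducible elements (Corollary~\ref{cor:irr}), of the spine (Proposition~\ref{prop:spine}) and of the congruence lattice (Theorem~\ref{thm:con}).

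The proof in \cite{CJR} treats columns, rows and free cells separately. A meet is built in stages, with a correction step, and there are three kinds of cover relations. Trimness, congruence uniformity and the congruence lattice are then obtained through general theorems from \cite{TW}, \cite{CLM} and \cite{Rea}.

Our starting point is that (O1)--(O3) amount to a single condition. Delete the top row and the left column of $T$, and describe each remaining cell of $\row(T)\cap\col(T)$ by a letter of the chain
\[
\ua<\circ<\bullet<\la .
\]
Then $S\lhd T$ if and only if the letter of $S$ is at most the letter of $T$ wherever both are defined. It follows that the meet is given by a formula,
\[
x\wedge y=\rho(x^+\wedge y^+).
\]
Here $x^+$ is $x$ with its missing letters set to $\la$, the meet on the right is the entrywise minimum, and $\rho$ erases the letters to which an arrow points. The rest of the proof is based on this formula and uses no outside theorem. The formula does not depend on the lengths of the chains. For this reason the slow Tamari lattice needs no separate treatment, and all congruences can be obtained by shortening the chains.

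Several ingredients come from earlier work. Deleting the top row and the left column is how one passes from tree-like tableaux \cite{ABN} to Viennot's alternative tableaux \cite{Vie,Nad}. Our arrow tableaux are alternative tableaux with decorated free cells. The arrow notation for fb-tableaux is that of \cite{CJR}, where it is already observed that, on a border cell, the meet is the minimum for $\ua<\bullet<\la$. Our duality, irreducible elements, colored labels and longest chain are also those of \cite{CJR}, in new notation. Deducing semidistributivity and left modularity from a labeling of the cover relations by irreducible elements is a known technique; see \cite{Bar,TW,Seg}. What is new here is the entrywise description of the order, the formula above, and the proofs that result from them.

Section~\ref{sec:lattice} establishes the lattice property and self-duality, and Section~\ref{sec:covers} describes cover relations and irreducible elements. Sections~\ref{sec:sd} to~\ref{sec:con} prove the four items of Theorem~\ref{thm:main}, in order. Section~\ref{sec:slow} specializes the results to the slow Tamari lattice.

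\section{A lattice of arrow tableaux}\label{sec:lattice}

Fix a finite set $D$ of cells of the square grid. For each $c\in D$, fix a finite chain $K_c$ with at least two elements, and denote its minimum by $\ua$ and its maximum by $\la$. The \defn{reading order} lists the rows from bottom to top, each from right to left. Thus a cell is read after all the cells below it or to its right.

\subsection{A poset of arrow tableaux}

An entry $\ua$ \defn{points to} the cells above it, and an entry $\la$ points to the cells to its left.

\begin{definition}
An \defn{arrow tableau} $x$ assigns entries $x_c\in K_c$ to some of the cells $c\in D$, in such a way that a cell has no entry if and only if an arrow of $x$ points to it. Cells with an entry are \defn{open} and the others are \defn{closed}. We write
\[
x\le y\quad\text{if}\quad x_c\le y_c\ \text{ for every cell $c$ that is open in both $x$ and $y$.}
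\]
The set of arrow tableaux with this relation is denoted by $L=L(D,K)$.
\end{definition}

\begin{lemma}\label{lem:arrows}
Suppose that $x\le y$, and let $c\in D$.
\begin{enumerate}
\item[(a)] If $y_c=\ua$, then $x$ has an $\ua$ at $c$ or below $c$.
\item[(b)] If $x_c=\la$, then $y$ has a $\la$ at $c$ or to the right of $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both statements by induction on $c$ in reading order. Let $y_c=\ua$. As $c$ is open in $y$, there is no $\la$ to its right in $y$. By (b) for earlier cells, there is none in $x$ either. So either $x$ has an $\ua$ below $c$, or $c$ is open in $x$ and $x_c\le y_c=\ua$. This proves (a), and (b) is symmetric.
\end{proof}

\begin{lemma}
The relation $\le$ is a partial order.
\end{lemma}
\begin{proof}
Reflexivity is clear. If $x\ne y$, the first cell in reading order at which they differ is open in both, so $x\le y$ and $y\le x$ cannot both hold. Now let $x\le z\le y$, and let $c$ be open in $x$ and $y$. By Lemma~\ref{lem:arrows}, an $\ua$ below $c$ in $z$ would give one in $x$, and a $\la$ to the right of $c$ in $z$ would give one in $y$. Hence $c$ is open in $z$, and $x_c\le z_c\le y_c$.
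\end{proof}

\subsection{From fb-tableaux to arrow tableaux}

Number the rows of an fb-tableau $0,\dots,n-1$ from the top, and its columns $1,\dots,n$ from the right. Write $[i,j]$ for the cell in row $i$ and column $j$; it is called $(i+1,j)$ in \cite{CJR}. Deleting the top row and the left column leaves the staircase
\[
\Delta_n=\{[i,j] : 1\le i\le j\le n-1\},
\]
whose border cells are the cells $[i,i]$. We equip it with the chains
\begin{equation}\label{eq:chains}
K_{[i,i]}=\{\ua<\bullet<\la\},\qquad K_{[i,j]}=\{\ua<\circ<\bullet<\la\}\quad\text{for } i<j.
\end{equation}

\begin{proposition}\label{prop:fb}
For the chains \eqref{eq:chains}, $(\esTam_n,\lhd)$ is isomorphic to $L(\Delta_n,K)$.
\end{proposition}
\begin{proof}
Let $T$ be an fb-tableau. Replace each dot in $\Delta_n$ by $\ua$ if it is the topmost dot of its column in $T$, by $\la$ if it is the leftmost dot of its row in $T$, and by $\bullet$ otherwise. The first two cases exclude each other, by the definition of an fb-tableau. Every row and column of $\Delta_n$ contains a dot, on the border. So a cell of $\Delta_n$ lies outside $\col(T)$ exactly when an $\ua$ points to it, and outside $\row(T)$ exactly when a $\la$ points to it. Such cells are empty. Writing $\circ$ in the other empty cells of $\Delta_n$ therefore gives an arrow tableau. Its entries $\circ$ and $\bullet$ mark the free cells of $T$.

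Conversely, given an arrow tableau, put dots at its entries $\ua$, $\bullet$ and $\la$. Add dots at the root, in row $0$ of each column without an $\ua$, and in column $n$ of each row without a $\la$. A dot in $\Delta_n$ is now topmost exactly when its entry is $\ua$, and leftmost exactly when its entry is $\la$. So we obtain an fb-tableau, and the two constructions are mutually inverse.

Let $S,T$ correspond to $x,y$. Conditions (O1) and (O2) are precisely statements (a) and (b) of Lemma~\ref{lem:arrows}, for all $c$. Condition (O3) says that $x_c\le y_c$ whenever $x_c,y_c\in\{\circ,\bullet\}$. Hence $x\le y$ implies $S\lhd T$.

Conversely, let $S\lhd T$, and let $c$ be open in $x$ and $y$. If $y_c=\ua$, then $x_c=\ua$ by (a), since $c$ is open in $x$. Likewise, if $x_c=\la$, then $y_c=\la$. The only other way to have $x_c>y_c$ is $(x_c,y_c)=(\bullet,\circ)$, which (O3) excludes. Hence $x\le y$.
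\end{proof}

\subsection{Self-duality}\label{sec:dual}

Reflect $D$ in the main diagonal and reverse every chain $K_c$. This exchanges ``below'' with ``right'' and $\ua$ with $\la$, so it gives an anti-isomorphism between the two posets of arrow tableaux. Every general statement about $L$ therefore has a dual. The reflection $[i,j]\mapsto[n-j,n-i]$ preserves $\Delta_n$ and the lengths of the chains \eqref{eq:chains}, so $\esTam_n$ is self-dual.

\subsection{Meets and joins}

A \defn{filling} is an element of $\prod_{c\in D}K_c$. Fillings are ordered entrywise, so their meets and joins are entrywise minima and maxima. For $x\in L$, let $x^-$ and $x^+$ be the fillings obtained by writing $\ua$, respectively $\la$, in every closed cell. The inequality $x^-_c\le y^+_c$ is automatic if $c$ is closed in $x$ or in $y$. Hence
\begin{equation}\label{eq:order}
x\le y\iff x^-\le y^+ .
\end{equation}

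The \defn{sweep} $\rho(f)$ of a filling $f$ is obtained by visiting the cells in reading order and erasing each entry to which a surviving arrow points. It is the unique arrow tableau whose entries all agree with $f$. In other words,
\begin{equation}\label{eq:fiber}
\rho(f)=x\iff x^-\le f\le x^+ .
\end{equation}
Since $\rho(f)^-\le f\le\rho(f)^+$, it follows from \eqref{eq:order} that $\rho$ preserves order and that
\begin{equation}\label{eq:bounds}
x^-\le f\ \Longrightarrow\ x\le\rho(f),\qquad\qquad f\le x^+\ \Longrightarrow\ \rho(f)\le x .
\end{equation}

\begin{theorem}\label{thm:lattice}
The poset $L$ is a lattice, with
\[
x\wedge y=\rho(x^+\wedge y^+)\quad\text{and}\quad x\vee y=\rho(x^-\vee y^-).
\]
\end{theorem}
\begin{proof}
Let $f=x^+\wedge y^+$. By \eqref{eq:bounds}, $\rho(f)$ is a lower bound of $x$ and $y$. If $z$ is any lower bound, then $z^-\le f$ by \eqref{eq:order}, so $z\le\rho(f)$ by \eqref{eq:bounds}. The formula for the join is dual.
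\end{proof}

Combining this with Proposition~\ref{prop:fb} and Section~\ref{sec:dual}, we obtain the first assertion of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:lattice}
$(\esTam_n,\lhd)$ is a self-dual lattice.
\end{corollary}

\begin{example}
Here is the meet computed in \cite[Section 2.3]{CJR}, in our notation. Closed cells are shaded.
\[
\ytableausetup{boxsize=1.2em}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
{\begin{ytableau}
\la&\ua&\circ&\ua\\
*(lightgray)&*(lightgray)&\la\\
\circ&\bullet\\
\bullet
\end{ytableau}}
&
{\begin{ytableau}
*(lightgray)&*(lightgray)&*(lightgray)&\la\\
\ua&\bullet&\ua\\
*(lightgray)&\la\\
\la
\end{ytableau}}
&
{\begin{ytableau}
\la&\ua&\circ&\ua\\
\ua&\bullet&\ua\\
\circ&\bullet\\
\bullet
\end{ytableau}}
&
{\begin{ytableau}
*(lightgray)&\ua&*(lightgray)&\ua\\
\ua&\bullet&\ua\\
\circ&\bullet\\
\bullet
\end{ytableau}}
\\
x&y&x^+\wedge y^+&x\wedge y
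\end{array}
\]
\end{example}

\section{Cover relations and irreducible elements}\label{sec:covers}

To \defn{raise} a filling at $c$ is to replace its entry at $c$ by the next element of $K_c$.

\begin{lemma}\label{lem:cover}
Let $x\lessdot y$ be a cover relation of $L$. Among the cells open in both tableaux, exactly one cell $c$ has $x_c\ne y_c$. Moreover,
\begin{enumerate}
\item $y$ is the sweep of the filling obtained by raising $x^-$ at $c$;
\item every cell that is open in $x$ and closed in $y$ has the entry $\la$ in $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $y\not\le x$, some cell $c$ open in both has $x_c<y_c$. Let $f$ be $x^-$ raised at $c$. Then $x^-\le f\le y^+$, so $x\le\rho(f)\le y$. Since $f$ disagrees with $x$ at $c$, we have $\rho(f)\ne x$. Hence $\rho(f)=y$, which proves (1) and the uniqueness of $c$. Dually, $x$ is the sweep of a filling that equals $y^+$ outside $c$, which proves (2).
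\end{proof}

A \defn{label} is a triple $e=(c,s,t)$, where $c\in D$ and $s\lessdot t$ in $K_c$. It is \defn{green} if $s=\ua$, \defn{red} if $t=\la$, and \defn{blue} if it is neither. (If $|K_c|=2$, the only label at $c$ is both green and red.) We give the cover relation in Lemma~\ref{lem:cover} the label $(c,x_c,y_c)$. Let $N$ be the number of labels. For $\esTam_n$, the labels are the \defn{colored intervals} of \cite{CJR}: green and red $[i,j]$ for $i\le j$, and blue $[i,j]$ for $i<j$. In that case $N=2\binom n2+\binom{n-1}2$.

Given $e=(c,s,t)$, consider the filling with $t$ at $c$, the second smallest element of $K_p$ at each cell $p$ below $c$, and $\ua$ elsewhere. Let $\jj_e$ be its sweep. Neither $c$ nor a cell below it is erased, so this filling is $\jj_e^-$. Dually, let $\mm_e$ be the sweep of the filling with $s$ at $c$, the second largest element at each cell to the right of $c$, and $\la$ elsewhere. By \eqref{eq:order}, for every $z\in L$,
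\begin{equation}\label{eq:jm}
\begin{aligned}
\jj_e\le z&\iff z^+_c\ge t\ \text{ and $z$ has no $\ua$ below $c$},\\
z\le\mm_e&\iff z^-_c\le s\ \text{ and $z$ has no $\la$ to the right of $c$}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:least}
Let $x\lessdot y$ have label $e$. Then $\jj_e$ is the least element of $\{z : z\le y,\ z\not\le x\}$. Dually, $\mm_e$ is the greatest element of $\{z : z\ge x,\ z\not\ge y\}$.
\end{lemma}
\begin{proof}
Write $e=(c,s,t)$. By \eqref{eq:jm}, $\jj_e\le y$ and $\jj_e\not\le x$. If $z\le y$ and $z\not\le x$, then $y=x\vee z=\rho(x^-\vee z^-)$. At the cell $c$ this reads $t=\max(s,z^-_c)$. Thus $z^-_c=t\ne\ua$, so $c$ is open in $z$ with entry $t$, and $\jj_e\le z$ by \eqref{eq:jm}.
\end{proof}

In this situation, every $z<\jj_e$ satisfies $z\le x$. So $\jj_e$ is \defn{join-irreducible}: it covers a unique element $(\jj_e)_*$. Dually, $\mm_e$ is \defn{meet-irreducible}, with a unique upper cover $\mm_e^*$. More precisely,
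\begin{equation}\label{eq:persp}
x\wedge\jj_e=(\jj_e)_*,\qquad x\vee\jj_e=y,\qquad y\vee\mm_e=\mm_e^*,\qquad y\wedge\mm_e=x .
\end{equation}

\begin{lemma}\label{lem:chain}
The longest chains of $L$ have length $N$, and each of them uses every label exactly once.
\end{lemma}
\begin{proof}
Two cover relations $x\lessdot y\le x'\lessdot y'$ cannot have the same label $e$, since this would give $\jj_e\le y\le x'$. So the labels along a maximal chain are distinct, and it is enough to find a chain of length $N$.

Start with the filling that is $\ua$ everywhere. Visit the columns from left to right, each from bottom to top, and raise the current cell $c$ step by step until it contains $\la$. During these steps, the cells below $c$ contain $\la$ and the cells to its right contain $\ua$. So $c$ is open in the sweep, and each of the $N$ steps strictly increases the sweep.
\end{proof}

\begin{corollary}\label{cor:irr}
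The maps $e\mapsto\jj_e$ and $e\mapsto\mm_e$ are bijections from the labels to the join-irreducible and to the meet-irreducible elements of $L$.
\end{corollary}
\begin{proof}
Every label occurs on a longest chain, so every $\jj_e$ is join-irreducible. The $\jj_e$ are distinct, because the step labeled $e$ is the step at which this chain enters $\{z: z\ge\jj_e\}$. If $y$ is join-irreducible and $y_*\lessdot y$ has label $e$, then $y=y_*\vee\jj_e$ forces $y=\jj_e$. The statement for $\mm_e$ is dual.
\end{proof}

\section{Semidistributivity}\label{sec:sd}

A lattice is \defn{semidistributive} if $a\vee b=a\vee b'$ implies $a\vee(b\wedge b')=a\vee b$, and the dual implication also holds.

\begin{theorem}\label{thm:sd}
The lattice $L$ is semidistributive.
\end{theorem}
\begin{proof}
Let $y=a\vee b=a\vee b'$, and suppose that $a\vee(b\wedge b')<y$. Choose $x$ with $a\vee(b\wedge b')\le x\lessdot y$, and let $e$ be the label of $x\lessdot y$. Since $a\le x$, we have $b\not\le x$ and $b'\not\le x$. Lemma~\ref{lem:least} gives $\jj_e\le b\wedge b'\le x$, which contradicts $\jj_e\not\le x$. The other implication follows by duality.
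\end{proof}

\section{Trimness and spine}\label{sec:trim}

\subsection{Trimness}

A finite lattice is \defn{extremal} if its length, its number of join-irreducible elements and its number of meet-irreducible elements are equal. An element $z$ is \defn{left modular} if $a\vee(z\wedge b)=(a\vee z)\wedge b$ whenever $a\le b$. Following \cite{Tho}, an extremal lattice is \defn{trim} if it has a maximal chain of left modular elements.

\begin{theorem}\label{thm:trim}
The lattice $L$ is extremal and trim.
\end{theorem}
\begin{proof}
Extremality follows from Lemma~\ref{lem:chain} and Corollary~\ref{cor:irr}. Let $z$ lie on a longest chain. Each label occurs on this chain either before or after $z$, so
\begin{equation}\label{eq:either}
\jj_e\le z\quad\text{or}\quad z\le\mm_e\qquad\text{for every label } e.
\end{equation}
If $z$ is not left modular, there are $a\le b$ and a cover relation with $a\vee(z\wedge b)\le x\lessdot y\le(a\vee z)\wedge b$. Let $e$ be its label, so that $\jj_e\le y\le b$ and $a\le x\le\mm_e$. If $\jj_e\le z$, then $\jj_e\le z\wedge b\le x$. If $z\le\mm_e$, then $y\le a\vee z\le\mm_e$. Both conclusions contradict Lemma~\ref{lem:least}.
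\end{proof}

\subsection{The spine}

This subsection is not needed for Theorem~\ref{thm:main}. The \defn{spine} of $L$ is the union of its longest chains. Let $Q$ be the partial order on the labels generated by three rules: the labels of a cell increase along its chain, green labels increase going up a column, and red labels increase going right along a row. There are no cycles, because the chain constructed in Lemma~\ref{lem:chain} lists the labels in a compatible order. For $\esTam_n$, this is the poset computed in \cite[Lemma 7.11]{CJR}.

\begin{proposition}\label{prop:spine}
A tableau lies on the spine if and only if none of its cells is pointed to by both an $\ua$ and a $\la$. The spine is isomorphic to the lattice of order ideals of $Q$.
\end{proposition}
\begin{proof}
Identify a filling $f$ with the set of labels $(c,s,t)$ such that $t\le f_c$. The order ideals of $Q$ are then the fillings in which every cell above an $\ua$ contains $\ua$, and every cell to the left of a $\la$ contains $\la$. Call these fillings \defn{stable}.

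If $z$ is on the spine, then \eqref{eq:either} and \eqref{eq:jm} show that no cell is pointed to by two arrows. If $z$ has this last property, then copying into each closed cell the arrow that points to it gives a stable filling with sweep $z$.

Finally, let $f$ be stable and let $e=(c,s,t)$. Then $\jj_e\le\rho(f)$ if and only if $t\le f_c$. Indeed, this is \eqref{eq:jm} if $c$ is open in $\rho(f)$. If an $\ua$ of $\rho(f)$ points to $c$, both sides fail, and if only a $\la$ does, both sides hold. So $\rho$ is an order embedding on stable fillings. Every order ideal of $Q$ lies on a chain of ideals of length $N$, so $\rho(f)$ is on the spine.
\end{proof}

\section{Polygonality}\label{sec:polygon}

A \defn{polygon} is an interval formed by two maximal chains that share only their endpoints. A lattice is \defn{polygonal} if $[x,y_1\vee y_2]$ is a polygon whenever $y_1\ne y_2$ both cover $x$, and the dual condition also holds.

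\begin{theorem}\label{thm:polygon}
The lattice $L$ is polygonal. Each polygon is a quadrilateral, or has sides of lengths $2$ and $|K_d|+1$ for some cell $d$ that has a cell of $D$ below it. In particular, the polygons of $\esTam_n$ are quadrilaterals and heptagons.
\end{theorem}
\begin{proof}
By duality, it is enough to study $[x,w]$, where $w=y_1\vee y_2$ and $y_1\ne y_2$ cover $x$. Let $c_i$ be the cell in the label of $x\lessdot y_i$. By Lemma~\ref{lem:cover}(1), $c_1\ne c_2$, and the filling $f=x^-\vee y_1^-\vee y_2^-$ is $x^-$ raised at $c_1$ and at $c_2$. We have $w^-\le y_1^-\vee y_2^-\le f\le w^+$, so $w=\rho(f)$.

\smallskip
\noindent\emph{Step 1: if $p$ is open in $x$ and $x_p\ne\la$, then $p$ is open in every $z\in[x,w]$.}
By Lemma~\ref{lem:cover}(2), $p$ is open in $y_1$ and $y_2$. Every $\la$ of $w=\rho(y_1^-\vee y_2^-)$ is a $\la$ of $y_1$ or of $y_2$, so $w$ has no $\la$ to the right of $p$. Also, $x$ has no $\ua$ below $p$. By Lemma~\ref{lem:arrows}, $z$ has neither.

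\smallskip
Call a cell $d$ \defn{exceptional} if, for some $z\in[x,w]$, it is open in $z$ and $z_d>f_d$.

\smallskip
\noindent\emph{Step 2: there is at most one exceptional cell.}
Let $d$ and $z$ be as above. The cell $d$ is closed in $w$, since otherwise $z_d\le w_d=f_d$. As $x^-_d\le f_d<z_d$, we have $x^-_d\ne\la$, so Step 1 shows that $d$ is also closed in $x$. But $d$ is open in $z$. By Lemma~\ref{lem:arrows}, $x$ has no $\la$ to the right of $d$, and $w$ has no $\ua$ below $d$. Therefore $x$ has an $\ua$ at some cell $p$ below $d$, and $w$ has a $\la$ at some cell $q$ to the right of $d$. The cell $p$ is open in $w$ by Step 1, so
\[
f_p=w_p\ne\ua=x^-_p\quad\text{and}\quad f_q=w_q=\la\ne x^-_q .
\]
Hence $\{p,q\}=\{c_1,c_2\}$, with $p$ the one in the lower row. This determines $d$, which lies in the column of $p$ and the row of $q$.

\smallskip
\noindent\emph{Step 3: the interval.}
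If $z\in[x,w]$, then $x^-_c\le z_c$ at every open cell $c$, and $z_c\le f_c$ unless $c$ is exceptional. So if there is no exceptional cell, $z$ is the sweep of one of the four fillings between $x^-$ and $f$. In that case $[x,w]=\{x,y_1,y_2,w\}$ is a quadrilateral.

Otherwise, let $d,p,q$ be as in Step 2, and let $g$ be $f$ with its entry at $d$ replaced by $\la$. Every $z\in[x,w]$ is the sweep of a filling $h$ with $x^-\le h\le g$. Conversely, all these sweeps lie in $[x,w]$, because $d$ is closed in $w$ and so $g\le w^+$. To choose $h$, we decide whether to raise $x^-$ at $p$ and whether to raise it at $q$, and we pick any $h_d\in K_d$. By Step 1, $p$ and $q$ are open in $\rho(h)$.
\begin{itemize}
\item If $p$ is not raised or $q$ is raised, then an arrow points to $d$, and $\rho(h)$ does not depend on $h_d$. This gives three tableaux: $x$, $w$, and the tableau $y$ for which only $q$ is raised.
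\item If only $p$ is raised, then $d$ is open. Indeed, $d$ is open in some element of $[x,w]$, and whether $d$ is open does not depend on $h_d$. Varying $h_d$ gives a chain of $|K_d|$ distinct tableaux. Each is larger than $y$ at $p$ and smaller than $y$ at $q$, hence incomparable to $y$.
\end{itemize}
So $[x,w]$ is a polygon with sides of lengths $2$ and $|K_d|+1$. In $\Delta_n$, a cell with a cell below it is not on the border, so $|K_d|=4$ for $\esTam_n$.
\end{proof}

\section{Lattice of congruences}\label{sec:con}

In this section $L=L(\Delta_n,K)$, with arbitrary chains $K_c$. A \defn{congruence} is an equivalence relation compatible with meets and joins. It \defn{contracts} $x\lessdot y$ if $x\equiv y$. The classes of a congruence are intervals, so a congruence is generated, as an equivalence relation, by the cover relations it contracts.

If $x\lessdot y$ has label $e$, then \eqref{eq:persp} gives
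\[
x\equiv y\iff(\jj_e)_*\equiv\jj_e\iff\mm_e\equiv\mm_e^* .
\]
When these conditions hold, we say that the congruence \defn{contracts $e$}. Thus congruences are determined by their sets of contracted labels, and are ordered by inclusion of these sets.

Let $\prec$ be the strict partial order on the labels generated by
\[
[i,j]_{\mathtt{green}}\prec[k,j]_\sigma\quad(k<i)\qquad\text{and}\qquad[i,j]_{\mathtt{red}}\prec[i,k]_\sigma\quad(j<k),
\]
where the subscript $\sigma$ stands for any label of the cell. In words, a green label precedes all labels above it, and a red label precedes all labels to its left. For $\esTam_n$, this is the \defn{inclusion poset of colored intervals}, whose cover relations are listed in \cite[Section 9]{CJR}, and the next theorem is \cite[Theorem 1.5]{CJR}. The case of the Tamari lattice is due to Geyer \cite{Gey}.

\begin{theorem}\label{thm:con}
The sets of labels contracted by the congruences of $L$ are exactly the upper sets of $\prec$. Hence the congruence lattice of $L$ is isomorphic to the lattice of order ideals of the opposite of $\prec$.
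\end{theorem}
\begin{proof}
Suppose that a congruence contracts the green label $e$ of a cell $p$, and let $e'$ be a label of a cell above $p$. The tableau $\mm_e$ has an $\ua$ at $p$, so $\jj_{e'}\not\le\mm_e$ by \eqref{eq:jm}. In each row higher than that of $p$, the border cell of $\mm_e$ contains $\la$. By Lemma~\ref{lem:arrows} the same holds for $\mm_e^*$, so all cells above $p$ are closed in $\mm_e^*$. Moreover $\jj_e\le\mm_e^*$ by \eqref{eq:persp}, so $\mm_e^*$ has no $\ua$ at $p$ or below $p$. Now \eqref{eq:jm} gives $\jj_{e'}\le\mm_e^*$, and therefore
\[
\jj_{e'}=\jj_{e'}\wedge\mm_e^*\ \equiv\ \jj_{e'}\wedge\mm_e\le(\jj_{e'})_* .
\]
So $e'$ is contracted. The argument for red labels is dual. Hence the contracted labels form an upper set.

Conversely, let $U$ be an upper set. In each chain $K_c$, identify $s$ with $t$ whenever $(c,s,t)\in U$, and call the resulting chain $K'_c$. Let $D'$ be the set of cells with $|K'_c|\ge2$. Let $\varphi$ be the operation that forgets the cells outside $D'$ and sends every other entry to its class. On fillings, $\varphi$ preserves minima and maxima.

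Let $c\in D'$. Some label of $c$ is not in $U$, so the green label of each cell $p$ below $c$ is not in $U$. Thus $p\in D'$, and $\ua$ is the only element of $K_p$ sent to the minimum of $K'_p$. The dual statement holds for the cells to the right of $c$. So for $x\in L$, an arrow of $\varphi(x)$ points to $c$ if and only if an arrow of $x$ does. It follows that $\varphi(x)\in L(D',K')$ and $\varphi(x^\pm)=\varphi(x)^\pm$. By \eqref{eq:fiber}, $\varphi$ commutes with $\rho$. By Theorem~\ref{thm:lattice}, $\varphi\colon L\to L(D',K')$ is a lattice homomorphism.

Let $x\lessdot y$ have label $e$ at the cell $c$. If $e\notin U$, then $\varphi(x)$ and $\varphi(y)$ differ at $c$. If $e\in U$, then Lemma~\ref{lem:cover}(1) gives $y=\rho(f)$ with $\varphi(f)=\varphi(x^-)$, so $\varphi(y)=\varphi(x)$. Hence the kernel of $\varphi$ contracts exactly the labels in $U$.
\end{proof}

Let $\con(\jj)$ and $\con(\mm)$ be the smallest congruences contracting $\jj_*\lessdot\jj$ and $\mm\lessdot\mm^*$, respectively. A finite lattice is \defn{congruence uniform} if the maps $\jj\mapsto\con(\jj)$ and $\mm\mapsto\con(\mm)$ are bijections from its join-irreducible and its meet-irreducible elements to its join-irreducible congruences.

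\begin{corollary}\label{cor:uniform}
The lattice $L(\Delta_n,K)$ is congruence uniform. In particular, so is $\esTam_n$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:con}, both $\con(\jj_e)$ and $\con(\mm_e)$ correspond to the upper set generated by $e$. These upper sets are distinct for distinct $e$, and they are the join-irreducible elements of the lattice of upper sets. We conclude by Corollary~\ref{cor:irr}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The slow Tamari lattice}\label{sec:slow}

An fb-tableau is \defn{small} if none of its free cells is dotted. The small tableaux, ordered by $\lhd$, form the \defn{slow Tamari lattice} $\sTam_n$, which was first shown to be a lattice in \cite{CMRS}. We recover the following results of \cite{CJR}.

\begin{corollary}
The poset $\sTam_n$ is a sublattice of $\esTam_n$. It is self-dual, semidistributive, extremal of length $(n-1)^2$, trim and congruence uniform. It is polygonal, and its polygons are quadrilaterals and hexagons.
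\end{corollary}
\begin{proof}
Under Proposition~\ref{prop:fb}, the small tableaux are those without the letter $\bullet$. The formulas of Theorem~\ref{thm:lattice} never create this letter, so these tableaux form a sublattice. This sublattice is $L(\Delta_n,K)$ for the chains $\ua<\la$ on the border and $\ua<\circ<\la$ elsewhere. It has $(n-1)+2\binom{n-1}2=(n-1)^2$ labels, and all the preceding results apply to it.
\end{proof}

\end{document}
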